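\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\def\C{\mathbb{C}}
\def\w{\wedge}
\def\n{\mathfrak{n}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sbf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{\bf Constant solutions of the associative Yang--Baxter equation:\\
classification on $gl(4)$ and in large rank on $gl(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the constant skew-symmetric solutions of the associative
Yang--Baxter equation on $gl(4)$. Up to equivalence, the non-zero ones are 124
individual solutions and one family with one parameter, all given explicitly.
For arbitrary $n$ we show that the classification of solutions whose
anti-Frobenius algebra has a composition factor of dimension $n-k\ge k$ on
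$\C^n$ is periodic in $n$, and is finite exactly when $k\le3$. We determine
these finite lists. For $n\ge6$ they contain every solution of rank greater
than $n^2-4n+12$.
\end{abstract}

\section{Introduction}

Let $V=\C^n$. We study tensors $r\in\End V\otimes\End V$ satisfying
\begin{equation}\label{aybe}
r^{23}r^{12}+r^{31}r^{23}+r^{12}r^{31}=0,\qquad r^{12}=-r^{21}.
\end{equation}
Two solutions are \emph{equivalent} if one is conjugate under $GL(V)$ to a
non-zero multiple of the other. Transposing both tensor factors gives an
involution $T$ on the set of solutions. A solution determines
\begin{itemize}
\item a double Lie bracket on $V$, or equivalently a skew-symmetric
Rota--Baxter operator of weight zero on $\End V$ \cite{Sch,GK};
\item a quadratic double Poisson bracket on the free algebra with $n$
generators, and a trace Poisson bracket on $n$-tuples of matrices
\cite{VdB,ORS1,ORS2}.
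\end{itemize}

Write $r=\sum p_i\w q_i$, where $p\w q=p\otimes q-q\otimes p$ and the matrices
$p_i,q_i$ are linearly independent. Let $A$ be their span, and let $\omega$ be
the symplectic form on $A$ for which they are a Darboux basis. The \emph{rank}
of $r$ is $\dim A$. By \cite[Proposition 2.7]{Ag} and \cite{ORS1}, $r$ solves
(\ref{aybe}) if and only if $A$ is a subalgebra and
\begin{equation}\label{coc}
\omega(xy,z)=\omega(x,yz)+\omega(y,zx)\qquad\text{for all }x,y,z.
\end{equation}
The pair $(A,\omega)$ is called an \emph{anti-Frobenius algebra}.

For $n=2$ there are two non-zero solutions up to equivalence \cite{Ag,ORS2}.
For $n=3$ Sokolov \cite{Sok} found sixteen. His list is the one used in recent
work \cite{Gub1,Saf}, and we know of no classification for a larger $n$. For
general $n$ there are the solutions attached to matrices with $k$ zero rows,
where $k\mid n$ \cite{ORS1,Zob}; see also \cite{Gub2} for extremal
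Rota--Baxter operators. At the end of \cite{Sok} it is asked which algebras lie
behind the sixteen solutions, and how the classification problem should be
posed for arbitrary $n$.

We pose it in terms of a unital matrix algebra, a character and a cyclic
cohomology class. This gives the complete list for $n=4$ (Theorem 1) and the
large-rank part of the classification for every $n$ (Theorem 2). No computer
calculation is used.

Several tools are adapted from Lie theory. Lemma 1 is an algebraic form of
Moser's argument \cite{Mos}, and the approach through subalgebras and cocycles
parallels Stolin's for the classical Yang--Baxter equation \cite{Sto}. Lemmas 3
and 4 are versions, for cohomology classes, of the reductions of Ra\"{\i}s
\cite{Rais} and Elashvili \cite{El}. When the class is zero, our algebras are
the unital algebras of Lie index one, studied in \cite{Der} and, for posets, in
\cite{CM}.

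\section{Preliminary classification}

\subsection{Cocycles}

Let $B$ be a finite-dimensional unital algebra. A \emph{cocycle} on $B$ is a
skew-symmetric form satisfying (\ref{coc}). The \emph{coboundaries} are the
cocycles $d\ell(x,y)=\ell(xy-yx)$, $\ell\in B^*$. The quotient space $H(B)$ is
the first cyclic cohomology of $B$. Putting $x=y=1$ in (\ref{coc}) shows that
$1\in\ker\omega$. We call $\omega$ \emph{non-degenerate} if $\ker\omega=\C1$;
this forces $\dim B$ to be odd. A class in $H(B)$ is non-degenerate if it
contains such a cocycle.

In particular, the algebra $A$ of a solution does not contain $1$. Put
$B=A\oplus\C1$, extend $\omega$ by $\omega(1,\cdot)=0$, and let
$\chi:B\to\C$ be the character with kernel $A$. Conversely, a non-degenerate
cocycle on a unital subalgebra $B\subset\End V$ makes the kernel of each
character anti-Frobenius.

\sbf{Lemma 1.} {\it Conjugation by the group $B^\times$ acts trivially on
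$H(B)$, and it is transitive on the non-degenerate cocycles of each class.
Hence equivalence classes of solutions correspond bijectively to triples
$(B,c,\chi)$, taken up to conjugation and scaling of $c$. Here
$B\subset\End V$ is a unital subalgebra, $c\in H(B)$ is non-degenerate, and
$\chi$ is a character of $B$.}

\sbf{Proof.} By (\ref{coc}),
$$\omega([a,x],y)+\omega(x,[a,y])=\omega(a,[x,y]).$$
So the connected group $B^\times$ preserves each class, and the tangent space
to the orbit of $\omega$ consists of the forms $d(\omega(a,\cdot))$. If
$\omega$ is non-degenerate, $\omega(a,\cdot)$ runs over all functionals
vanishing at $1$. These give all coboundaries, since the trace of the regular
representation is killed by $d$ and is non-zero at $1$. Thus the orbit is
Zariski open in the class. The class is an affine space, so it contains at most
one open orbit. Finally, $B^\times$ fixes every character. $\square$

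\medskip
Let $S\subset B$ be a semisimple unital subalgebra. By (\ref{coc}), the map
$x\mapsto\omega(x,\cdot)$ is a derivation $B\to B^*$, so it is inner on $S$.
Every class therefore contains a \emph{normalized} cocycle, that is, one with
$\omega(S,B)=0$. It satisfies $\omega(xs,y)=\omega(x,sy)$ and
$\omega(sx,y)=\omega(x,ys)$ for $s\in S$. Consequently, if $e_i\in S$ are
orthogonal idempotents with sum $1$, it pairs $e_iBe_j$ only with $e_jBe_i$.

\subsection{Reduction}

\sbf{Lemma 2.} {\it Let $I\subset B$ be an ideal with $I^2=0$ and
$\omega(I,I)=0$. Then $I^\perp$ is a unital subalgebra. The cocycle $\omega$ is
non-degenerate if and only if $I\cap\ker\omega=0$ and the induced cocycle on
$I^\perp/I$ is non-degenerate.}

\sbf{Proof.} The first claim follows from (\ref{coc}) with $z\in I$. The kernel
of $\omega$ on $I^\perp$ is $I+\ker\omega$, which gives the second. $\square$

\sbf{Lemma 3.} {\it Let $B=\begin{pmatrix}P&X\\0&Q\end{pmatrix}$. Then
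$H(B)=H(P)\oplus H(Q)$. For $\lambda\in X^*$ define
$$\sigma_\lambda:P\times Q\to X^*,\qquad
\sigma_\lambda(p,q)(x)=\lambda(px-xq).$$
A class is non-degenerate if and only if, for some $\lambda$, the map
$\sigma_\lambda$ is onto and the class restricts to a non-degenerate class on
the subalgebra $K_\lambda=\ker\sigma_\lambda$. Any $\lambda$ for which
$\sigma_\lambda$ is onto may be used in this test.}

\sbf{Proof.} Normalize with respect to the two diagonal idempotents. This shows
that every cocycle has the form $\theta+d\lambda$, where $\theta$ is a sum of
cocycles on $P$ and on $Q$, and $\lambda\in X^*$. Apply Lemma 2 with $I=X$. We
have $X^\perp=K_\lambda\oplus X$, and $X\cap\ker\omega=0$ means that
$\sigma_\lambda$ is onto. Every coboundary on $K_\lambda$ extends to
$P\times Q$, so the criterion follows. Surjectivity of $\sigma_\lambda$ says
that the $P^\times\times Q^\times$-orbit of $\lambda$ is open, and there is at
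most one such orbit. $\square$

\medskip
Let $M$ be a right $Q$-module of dimension $\delta>0$ and let $\dim U=m\ge1$.
Put
$$C_m(Q,M)=\begin{pmatrix}\End U&U\otimes M\\0&Q\end{pmatrix},\qquad
C_0(Q,M)=Q.$$
By Lemma 3, $H(C_m)=H(Q)$.

\sbf{Lemma 4.} {\it Let $t\equiv m\pmod\delta$, $0\le t<\delta$. A class
$c\in H(Q)$ is non-degenerate on $C_m(Q,M)$ if and only if there is a subspace
$L\subset M$ of codimension $t$ such that
\begin{itemize}
\item[(i)] the stabilizer $Q_L=\{q:Lq\subset L\}$ has codimension
$t(\delta-t)$ in $Q$;
\item[(ii)] $c$ is non-degenerate on $Q_L$.
\end{itemize}
Any $L$ satisfying (i) may be used to test (ii). For $t=0$ the criterion says
that $c$ is non-degenerate on $Q$.}

\sbf{Proof.} In Lemma 3 regard $\lambda$ as a map $M\to U^*$. We may take it of
maximal rank. Then
$$K_\lambda=\{(p,q):\ \lambda(\mu)p=\lambda(\mu q)\text{ for all }\mu\in M\}.$$
If $m\ge\delta$, then $\lambda$ is injective and $\sigma_\lambda$ is onto. The
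operator $p$ is prescribed by $q$ on $\lambda(M)$ and is arbitrary on a
complement. Hence $K_\lambda\cong C_{m-\delta}(Q,M)$, with class $c$, and we can
repeat the step.

If $m<\delta$, then $\lambda$ is onto and $K_\lambda\cong Q_L$ for
$L=\ker\lambda$. In this case $\sigma_\lambda$ is onto exactly when
$\dim Q_L=m^2+\dim Q-m\delta$. $\square$

\medskip
Now suppose that the $B$-module $V$ has a composition factor of dimension
$m<n$ and multiplicity one. By the Wedderburn--Malcev theorem, $V=U\oplus W$
with $\dim U=m$, and
\begin{equation}\label{Bm}
B=B_m(Q,M,N)=\begin{pmatrix}\End U&U\otimes M\\N\otimes U^*&Q\end{pmatrix}.
\end{equation}
Here $Q\subset\End W$ is a unital subalgebra, and $M\subset W^*$, $N\subset W$
are $Q$-invariant subspaces with $N\otimes M\subset Q$. The off-diagonal blocks
lie in the radical, so $M$ annihilates $N$. Conversely, any such triple
$(Q,M,N)$ defines an algebra $B_m$ for every $m\ge1$.

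The idempotent $e=1_U$ is unique up to conjugation in $B$. Hence the triple is
determined up to $GL(W)$. We attach to the factor the number
$$\delta=\dim M-\dim N,$$
which changes sign under $T$.

\sbf{Lemma 5.} {\it The space $H(B_m)$ does not depend on $m$. If $\delta=0$,
it contains no non-degenerate class. Otherwise the set of non-degenerate
classes depends only on $m$ modulo $|\delta|$.}

\sbf{Proof.} We may assume $\delta\ge0$. Put $X=U\otimes M$, $Y=N\otimes U^*$
and $Z=N\otimes M$. Normalize with respect to $\End U\oplus\C(1-e)$. A
normalized cocycle $\omega_{\theta,b}$ is given by its restriction $\theta$ to
$Q$ and by a bilinear form $b$ on $N\times M$, where
$$\omega_{\theta,b}(\nu\otimes\varphi,u\otimes\mu)=\varphi(u)\,b(\nu,\mu).$$
Identity (\ref{coc}) says precisely that $\theta$ is a cocycle and that
\begin{equation}\label{thb}
\theta(\nu\otimes\mu,q)=b(\nu,\mu q)-b(q\nu,\mu).
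\end{equation}
The normalized coboundaries are the pairs $(d\ell,\ell|_Z)$ with $\ell\in Q^*$.
None of this involves $m$, which proves the first claim.

An arbitrary cocycle has the form
$\omega=\omega_{\theta,b}+d(\ell_U+\ell_X+\ell_Y)$, where the three functionals
are supported on $\End U$, $X$ and $Y$. Non-degeneracy is an open condition,
and $b$ can be changed arbitrarily within a class. So it suffices to consider
$b$ of rank $\dim N$. Conjugation by $1+x$, $x\in X$, keeps $b$ and replaces
$\omega(e,y)=-\ell_Y(y)$ by $\omega(e,y)-\omega(x,y)$ for $y\in Y$. The pairing
$X\to Y^*$ is onto, so we may also assume $\ell_Y=0$.

The ideal $I=Y\oplus Z$ has square zero and is isotropic by (\ref{thb}). The
space $Y$ pairs only with $X$, and $Z$ pairs only with $Q$. Therefore
$$I\cap\ker\omega=Z\cap\ker\theta,\qquad I^\perp/I=C_m(Q_0,M_0),$$
where
$$Q_0=\{q:\theta(Z,q)=0\}/Z,\qquad M_0=\{\mu:b(N,\mu)=0\},\qquad
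\dim M_0=\delta.$$
The induced cocycle is $\theta_0+d(\ell_U+\ell_X)$, with $\theta_0$ induced by
$\theta$. It runs over its whole class when we vary $\ell_U,\ell_X$ and add to
$\theta$ coboundaries $d\ell$ with $\ell|_Z=0$. These changes do not affect
$b$, $Q_0$ or $M_0$.

By Lemma 2, a class is therefore non-degenerate exactly when it has a
representative $(\theta,b)$ such that $b$ has rank $\dim N$,
$Z\cap\ker\theta=0$, and the class of $\theta_0$ is non-degenerate on
$C_m(Q_0,M_0)$. If $\delta>0$, apply Lemma 4. If $\delta=0$, the last algebra
is $\End U\times Q_0$, and $e$ lies in the kernel of the induced cocycle.
$\square$

\subsection{The case $n=4$}

We now find all pairs $(B,c)$ with $c$ non-degenerate, up to conjugation,
scaling and $T$. The resulting candidates are numbered as in Table 1 below,
which also exhibits a non-degenerate cocycle for each of them.

We write $v_i$ for the basis of $V$, $E_{ij}$ for the matrix units, and
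$\xi_{ij}(x)=x_{ij}$. We put $h_1=E_{11}$, $h_{12}=E_{11}+E_{22}$, and so on.
Let $J$ be the radical of $B$, let $\n$ be the algebra of strictly upper
triangular matrices, and let $D=\C[x]/(x^2)$. Since $V$ is faithful and $B$ has
a character, $V$ has a one-dimensional composition factor.

\sbf{Case 1: some composition factor has dimension $m>1$.} Its multiplicity is
one, so $B$ has the form (\ref{Bm}) with $\dim W\le2$. We have
$\dim M+\dim N\le\dim W$ and $\delta\ne0$. Up to $T$, it follows that $N=0$ and
$\delta\mid m$. By Lemma 4, $\dim Q$ is odd. So $Q$ is $\C$ or the algebra of
upper triangular $2\times2$ matrices, and $H(B)=0$.

For $m=3$ we obtain No.~1. For $m=2$, the two algebras $Q$ and the two values
of $\dim M$ give Nos.~2--5.

\medskip
In the remaining cases we may take $B$ upper triangular, with $B=S\oplus J$ and
$S$ spanned by the idempotents $h_I$ of a partition of $\{1,2,3,4\}$. The cases
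are distinguished by the sizes of the parts. For two different such idempotents
we draw an arrow $e\to f$ if $eBf\ne0$.

Suppose that all parts have size at most two, as in Cases 2--4. Then
$\dim eJe\le1$, so a normalized cocycle has every $eBe$ in its kernel. Central
elements lie in $\bigoplus eBe$ and are in the kernel of every coboundary.
This gives two facts:
\begin{itemize}
\item the centre of $B$ is $\C1$, and in particular the graph is connected;
\item if the graph has no oriented cycle, then $H(B)=0$.
\end{itemize}

\sbf{Case 2: sizes $(1,1,1,1)$.} Here $B$ is the incidence algebra of a
connected poset. By parity, the poset has three or five strict relations. With
three relations it is a star or a zigzag (Nos.~6, 7). With five, exactly one
pair of elements is incomparable. If that pair is in the middle, its elements
have $\delta=0$, which Lemma 5 excludes. Otherwise we get No.~8.

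\sbf{Case 3: sizes $(2,1,1)$.} Let $e$ be the idempotent of rank two.

\emph{Case 3-1: there is an oriented cycle.} The two indices of $e$ are then
not adjacent. If $e=h_{14}$, the product along the cycle gives $E_{14}\in B$,
and this element is central. So, up to $T$, $e=h_{13}$ and
$E_{12},E_{23},E_{13}\in B$. The off-diagonal part of the last column is
invariant under $E_{12}$ and $E_{23}$, and its dimension is odd. If it is
$\spn{E_{14}}$, then $E_{13}$ is central. Hence $J=\n$, which is No.~9.

\emph{Case 3-2: no oriented cycle, $eJe=0$.} Here $\omega=d\ell$. An
off-diagonal block killed by $J$ on both sides has dimension at most one,
because its intersection with $\ker\ell$ lies in $\ker\omega$. Order the three
idempotents so that $B$ is block triangular, and let $d_{12},d_{23},d_{13}$ be
the dimensions of the off-diagonal blocks.

Suppose $J^2\ne0$. Then $d_{13}=1$, and parity gives
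$\{d_{12},d_{23}\}=\{1,2\}$. If the middle idempotent had rank one, we would
have $d_{13}\ge d_{12}d_{23}=2$. So the middle idempotent is $e$, and we get
No.~10.

Suppose $J^2=0$. Then there are exactly two arrows, with one-dimensional
blocks. If their common vertex has rank one, both enter it or both leave it
(No.~11). If both leave $e$, they determine two lines in $eV$, equal or
different (Nos.~12, 13). If one enters $e$ and one leaves it, they determine a
covector on $eV$ and the line which it annihilates (No.~14).

\emph{Case 3-3: no oriented cycle, $eJe=\C x\ne0$.} The blocks of the arrows at
$e$ are $x$-invariant subspaces of $eV$ or $(eV)^*$, so they are determined by
their dimensions. Since $x$ is not central, one of them has dimension two.

Suppose one arrow enters $e$ and one leaves it. The product of their blocks is
non-zero, so by parity both blocks have dimension two. Thus
$B=\spn{h_1,h_{23},h_4}\oplus\n$. Apply Lemma 4 with $U=\C v_1$ and $L$ the
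annihilator of $v_4$. The algebra $Q_L=\spn{h_{23},h_4,E_{23}}$ is commutative
and $c=0$, so $c$ is degenerate.

Hence, up to $T$, we may take $e=h_{12}$, $x=E_{12}$ and $B$ upper triangular.
Put $d_j=\dim eBh_j$ and $\varepsilon=\dim h_3Bh_4$. We may assume
$d_3\le d_4=2$: this is automatic if $\varepsilon=1$, and is a choice of
numbering if $\varepsilon=0$. Parity leaves
$(d_3,\varepsilon)=(1,0),(0,1),(2,1)$, which are Nos.~15--17.

\sbf{Case 4: sizes $(2,2)$.} Let the idempotents be $e$ and $f$. We first show
that the arrows $e\to f$ and $f\to e$ cannot both occur. If they do, we may
assume that $e$ is $h_{14}$ or $h_{13}$.

Let $e=h_{14}$. The element $E_{14}$ would be central, so $E_{14}\notin B$ and
$eBf\cdot fBe=0$. Hence both blocks are lines, and parity gives $E_{23}\in B$.
Invariance forces $eBf=\spn{E_{13}}$ and $fBe=\spn{E_{24}}$. But then $E_{23}$
is central.

Let $e=h_{13}$. Then $fBe=\spn{E_{23}}$ and
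$eBf\subset\spn{E_{12},E_{34},E_{14}}$. Consider the rank of the map
$(\xi_{12},\xi_{34})$ on $eBf$.
\begin{itemize}
\item If it is $2$, then $J=\n$ and $\dim B=8$ is even.
\item If it is $1$, choose $a\in eBf$ with non-zero image $(\alpha,\beta)$. Then
$aE_{23}+E_{23}a=\alpha E_{13}+\beta E_{24}$ is central.
\item If it is $0$, parity puts one of $E_{13},E_{24}$ in $B$, and this element
is central.
\end{itemize}

So $B$ is as in Lemma 3, with $P,Q\in\{\C,D\}$, $e=h_{12}$ and $H(B)=0$. The
algebra $K_\lambda$ is commutative, hence equal to $\C1$. Thus
$\dim X=\dim P+\dim Q-1$.
\begin{itemize}
\item If $P=Q=\C$, then $X$ is spanned by a matrix of rank one or two
(Nos.~18, 19).
\item If $P=D$ and $Q=\C$, then $E_{12}$ is not central, so $X=\spn{a,E_{12}a}$
with $E_{12}a\ne0$. In a suitable basis of $fV$ we get $E_{12}a=E_{14}$ and
$a\equiv E_{24}$ or $a\equiv E_{13}+E_{24}$ modulo $E_{14}$ (Nos.~20, 21).
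\item If $P=Q=D$, then $X$ is the unique maximal submodule of $\Hom(fV,eV)$,
which is cyclic over the local algebra $D\otimes D$ (No.~22).
\end{itemize}

\sbf{Case 5: sizes $(1,3)$.} Use (\ref{Bm}) with $m=1$ and $Q$ local. Suppose
that $M$ and $N$ are both non-zero. Choose non-zero $\mu\in M$ and $\nu\in N$
killed by the radical of $Q$. Then $\nu\otimes\mu$ is central, and by
(\ref{thb}) it lies in the kernel of every cocycle. So, up to $T$, $N=0$ and
$M\ne0$.

Take $U=\C v_1$ and $W=\spn{v_2,v_3,v_4}$. A nilpotent subalgebra of $\End W$
either has square zero or contains a regular nilpotent element. Hence the
radical of $Q$ is conjugate to one of
$$0,\quad\spn{E_{34}},\quad\spn{E_{24},E_{34}},\quad\spn{E_{23},E_{24}},\quad
\spn{E_{23}+E_{34},E_{24}},\quad\spn{E_{23},E_{34},E_{24}}.$$
Call the corresponding algebras $Q_1,\dots,Q_6$. For $Q_3$ and $Q_4$ the space
$H(Q)$ is one-dimensional, and its non-zero classes are non-degenerate. On
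$Q_1,Q_2,Q_5$ all cocycles vanish, since (\ref{coc}) gives $\omega(x^2,x)=0$.
We apply Lemma 4, noting that $\dim Q\equiv\dim M\pmod2$.
\begin{itemize}
\item $\dim M=1$. The class is non-degenerate on $Q$, so $Q$ is $Q_1$, $Q_3$ or
$Q_4$. In each case the invariant line $M$ is unique up to conjugation
(Nos.~23--25).
\item $\dim M=2$. The radical of $Q$ must act non-trivially on $M$. For $Q_2$
this determines $M$ up to conjugation (No.~26). For $Q_6$ we get
$Q_L=\spn{1,E_{23},E_{24}}$. There every cocycle $\theta$ of $Q_6$ vanishes,
because $\theta(E_{23}E_{34},E_{23})=0$ by (\ref{coc}).
\item $\dim M=3$. Then $\dim Q=3$ and $Q_L=\C1$, which means that $W$ has a
cyclic vector. So either $Q=Q_3$, with zero or non-zero class, or $Q=Q_5$
(Nos.~27--29).
\end{itemize}

\sbf{Case 6: $A\subset\n$.} Identity (\ref{coc}) gives
$\omega(x^2,x)=\omega(x^3,x)=0$. If $A^3\ne0$, then for generic $x\in A$ the
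cube $x^3$ is a non-zero multiple of $E_{14}$. This would put $E_{14}$ in
$\ker\omega$. Hence $A^3=0$, so $\dim A\le4$, and $A^2$ is isotropic by
(\ref{coc}).

\emph{Case 6-1: $A^2\ne0$.} If $\dim A=2$, then $A=\spn{x,x^2}$ and $\omega=0$.
So $\dim A=4$ and $\dim A^2\le2$.

Suppose $A^2=\C z$. Since $\omega(z,\cdot)\ne0$ and $\omega(x^2,x)=0$, all
squares vanish and $A$ is anticommutative. Choose $x,y,v$ with $xyv\ne0$. Then
$v,xv,yv,xyv$ is a basis of $V$, and an element of $A$ that kills $v$ is zero.
Thus $A$ embeds in $AV$, whose dimension is at most three, a contradiction.

So $\dim A^2=2$. As $A^2\subset\Hom(V/AV,A^2V)$, the quotients of the chain
$V\supset AV\supset A^2V\supset0$ have dimensions $(1,1,2)$ or $(2,1,1)$. Up to
$T$ we may therefore assume
$$A\subset\spn{E_{13},E_{23},E_{34},E_{14},E_{24}},\qquad
A^2=\spn{E_{14},E_{24}}.$$
The product is $xy=y_{34}(x_{13}E_{14}+x_{23}E_{24})$. Hence $\xi_{13},\xi_{23}$
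are coordinates on $A/A^2$, and $\xi_{34}$ is a non-zero combination of them. A
change of basis in $\spn{v_1,v_2}$ makes $\xi_{34}=\xi_{23}$ on $A$. Then
$$A=\spn{a,b,a^2,ba},\qquad a=E_{23}+E_{34},\quad b=E_{13},\quad ab=b^2=0.$$
The cocycle conditions are
$$\omega(a^2,a)=\omega(ba,b)=\omega(a^2,ba)=0,\qquad
\omega(a^2,b)=\omega(a,ba).$$
Coboundaries change only $\omega(a,b)$, and they do so arbitrarily. So $H(B)$
is one-dimensional, and its zero class is degenerate. This gives No.~30.

\emph{Case 6-2: $A^2=0$, $A\ne0$.} Then $A\subset\Hom(V/AV,AV)$. If $\dim AV$
is $1$ or $3$, then $\dim A=2$. The value $3$ is impossible, since in that case
$\dim AV=\dim A$. For the value $1$, the common kernel of $A$ is a plane
containing $AV$. So we may always assume
$$A\subset\spn{E_{13},E_{14},E_{23},E_{24}}=F\otimes F',\qquad
\dim F=\dim F'=2.$$
Every bivector on this space solves (\ref{aybe}). We have
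$$\Lambda^2(F\otimes F')=(S^2F\otimes\Lambda^2F')\oplus
(\Lambda^2F\otimes S^2F'),$$
so $r$ is a pair of binary quadratic forms, and $T$ interchanges the two. Under
$SL(F)\times SL(F')$ the first form reduces to $0$, $\alpha_1$ or $s\alpha_2$,
and the second to $0$, $\beta_1$ or $s'\beta_2$. Here $s,s'\ne0$ are defined up
to sign, and
\begin{align*}
\alpha_1&=E_{13}\w E_{14},&\alpha_2&=E_{13}\w E_{24}-E_{14}\w E_{23},\\
\beta_1&=E_{13}\w E_{23},&\beta_2&=E_{13}\w E_{24}+E_{14}\w E_{23}.
\end{align*}
If one of the forms has rank one, we get $\alpha_1$, $\alpha_1+\beta_1$ or
$\alpha_2+\beta_1$ up to scaling and $T$ (Nos.~31--33). Otherwise $r$ is
equivalent to
\begin{equation}\label{fam}
r_\mu=\tfrac{1-\mu}2\,\alpha_2+\tfrac{1+\mu}2\,\beta_2
=E_{13}\w E_{24}+\mu\,E_{14}\w E_{23},\qquad\mu\in\C.
\end{equation}

\begin{table}[p]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
$\begin{array}{l|l|l|l}
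\text{No.}&\rho&\omega&i\\\hline
1&h_1\w E_{12}+h_{12}\w E_{23}+h_{123}\w E_{34}+E_{21}\w E_{13}
 &d(\xi_{12}+\xi_{23}+\xi_{34})&4\\
 &\quad{}+(E_{21}+E_{32})\w E_{24}+E_{31}\w E_{14}&&\\
2&h_1\w E_{12}+h_{12}\w E_{23}+E_{21}\w E_{13}&d(\xi_{12}+\xi_{23})&3\\
3&h_1\w E_{13}+h_2\w E_{24}+E_{12}\w E_{23}+E_{21}\w E_{14}
 &d(\xi_{13}+\xi_{24})&3\\
4&h_1\w E_{12}+h_{12}\w E_{24}+E_{21}\w E_{14}+h_3\w E_{34}
 &d(\xi_{12}+\xi_{24}+\xi_{34})&3,4\\
5&h_{123}\w E_{14}+h_{23}\w(E_{21}+E_{34})+h_{124}\w E_{23}
 &d(\xi_{14}+\xi_{21}+\xi_{23})&3,4\\
 &\quad{}+E_{12}\w E_{24}+E_{13}\w E_{34}&&\\\hline
6&h_1\w E_{14}+h_2\w E_{24}+h_3\w E_{34}&d(\xi_{14}+\xi_{24}+\xi_{34})&1,4\\
7^*&h_1\w E_{13}+h_{24}\w E_{23}+h_{123}\w E_{24}
 &d(\xi_{13}+\xi_{23}+\xi_{24})&1,2,3,4\\
8&h_1\w E_{14}+h_{23}\w E_{24}+h_{124}\w(E_{23}-E_{13})+E_{13}\w E_{34}
 &d(\xi_{14}+\xi_{23}+\xi_{24})&1,3,4\\\hline
9&E_{12}\w E_{24}+E_{13}\w E_{34}+E_{14}\w h_4+h_2\w E_{23}
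 &d(\xi_{14}+\xi_{23})&1,2,4\\
10&h_1\w E_{14}+h_{23}\w E_{34}+E_{12}\w E_{24}&d(\xi_{14}+\xi_{34})&1,2,4\\
11&h_{12}\w E_{14}+h_3\w E_{34}&d(\xi_{14}+\xi_{34})&1,3,4\\
12&E_{13}\w h_3+E_{14}\w h_4&d(\xi_{13}+\xi_{14})&1,3\\
13&E_{13}\w h_3+E_{24}\w h_4&d(\xi_{13}+\xi_{24})&1,3\\
14^*&h_1\w E_{13}+E_{24}\w h_4&d(\xi_{13}+\xi_{24})&1,2,4\\
15&E_{12}\w E_{24}+E_{13}\w h_3+E_{14}\w h_4&d(\xi_{13}+\xi_{14})&1,3,4\\
16&E_{12}\w E_{24}+h_{12}\w E_{14}+h_3\w E_{34}&d(\xi_{14}+\xi_{34})&1,3,4\\
17&E_{12}\w E_{24}+E_{13}\w E_{34}+E_{14}\w h_4+E_{23}\w h_3
 &d(\xi_{14}+\xi_{23})&1,3,4\\\hline
18^*&h_{12}\w E_{13}&d\xi_{13}&1,3\\
19^*&h_{12}\w(E_{13}+E_{24})&d\xi_{13}&1,3\\
20&h_{12}\w E_{14}+E_{12}\w E_{24}&d\xi_{14}&1,3\\
21&h_{12}\w E_{14}+E_{12}\w(E_{13}+E_{24})&d\xi_{14}&1,3\\
22^*&h_{12}\w E_{14}+E_{12}\w E_{24}+E_{13}\w E_{34}&d\xi_{14}&1,3\\\hline
23&h_1\w E_{14}&d\xi_{14}&1,2\\
24&h_1\w E_{14}+E_{24}\w E_{34}&d\xi_{14}+\xi_{24}\w\xi_{34}&1,2\\
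25&h_1\w E_{14}+E_{23}\w E_{24}&d\xi_{14}+\xi_{23}\w\xi_{24}&1,2\\
26&h_1\w E_{14}+E_{13}\w E_{34}&d\xi_{14}&1,2\\
27&h_1\w E_{14}+E_{12}\w E_{24}+E_{13}\w E_{34}&d\xi_{14}&1,2\\
28&h_1\w E_{14}+E_{12}\w E_{24}+E_{13}\w(E_{12}+E_{34})
 &d\xi_{14}+\xi_{24}\w\xi_{34}&1,2\\
29&h_1\w E_{14}+E_{12}\w E_{24}+E_{13}\w(E_{23}+E_{34})&d\xi_{14}&1,2\\\hline
30&(E_{23}+E_{34})\w E_{14}+E_{24}\w E_{13}
 &\xi_{34}\w\xi_{14}+\xi_{24}\w\xi_{13}&1\\
31&E_{13}\w E_{14}&(A^2=0)&1\\
32^*&E_{13}\w(E_{14}+E_{23})&(A^2=0)&1\\
33&E_{13}\w(E_{23}+E_{24})+E_{23}\w E_{14}&(A^2=0)&1
\end{array}$
\caption{The six blocks correspond to Cases 1--6. A row and an index $i$ from
its last column give the solution (\ref{rho}). A star marks the rows in which
$B$ is conjugate to its transpose.}
\end{table}

\medskip
In each row of Table 1 a bivector $\rho=\sum p_j\w q_j$ is given, and
$1,p_j,q_j$ is a basis of the algebra $B$ found above. In Nos.~1--30 the rule
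$E_{ij}E_{kl}=\delta_{jk}E_{il}$ gives
$$\omega(p_j,q_k)=\delta_{jk},\qquad\omega(p_j,p_k)=\omega(q_j,q_k)=0$$
for the cocycle in the third column. So every candidate does occur. The
characters of $B$ are the diagonal entries $\xi_{ii}$ outside the block of size
$m>1$, if there is one. The solution with $\chi=\xi_{ii}$ is
\begin{equation}\label{rho}
r=\sum_j\bigl(p_j-\xi_{ii}(p_j)1\bigr)\w\bigl(q_j-\xi_{ii}(q_j)1\bigr).
\end{equation}

\section{Equivalence}

\subsection{The case $n=4$}

\emph{Different rows.} Cases 1--6 differ in the dimensions or multiplicities of
the composition factors. Within Cases 1--5, the rows were separated by
properties that are invariant under conjugation and are preserved or reversed
by $T$. These are the graph, the dimensions of the blocks, the ranks and
relative positions of their elements, the algebra $Q$, and the vanishing of
$c$. No.~30 is the only nilpotent case with $A^2\ne0$.

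Among the normal forms of Case 6-2, $\alpha_1$ alone has $\dim AV=1$. All the
others have $AV=\spn{v_1,v_2}$, so a conjugation between two of them acts
through $GL(F)\times GL(F')$. This group preserves the ranks of the two
quadratic forms and the ratio of their discriminants. For $r_\mu$ the ratio is
$(1-\mu)^2:(1+\mu)^2$. Hence $r_\mu$ and $r_\nu$ are equivalent exactly when
$\mu=\nu$ or $\mu\nu=1$. Also $T(r_\mu)$ is equivalent to $r_{-\mu}$.

\emph{Transposes.} In the starred rows, the description of $B$ in Section 2.3
is symmetric under $T$. In the other rows $B$ is not conjugate to its
transpose, for the following reasons.
\begin{itemize}
\item In Nos.~1--5, $T$ changes the sign of $\delta$ for the factor of
dimension $m>1$.
\item In the unstarred rows of Cases 2, 3 and 5, the collection of numbers
$\delta$ of the multiplicity-one factors is not symmetric about $0$.
\item In Nos.~20 and 21, the arrow starts at the only idempotent with
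$eJe\ne0$.
\item In No.~30, $T$ changes $\dim A^2V$ from $2$ to $1$.
\item In Nos.~31 and 33, the two quadratic forms have different ranks.
\end{itemize}

\emph{Characters.} The normalizer of $B$ preserves multiplicities, the numbers
$\delta$ and the arrows. So the only distinct characters that it could identify
are those with indices $1,2,3$ in No.~6, indices $1,2$ in No.~8, and indices
$3,4$ in Nos.~12 and 13. Permutation matrices do identify them, and $c=0$ in
these rows. The last column of Table 1 thus lists the characters up to
equivalence.

That column has $7+9+25+10+14+4=69$ entries, of which $14$ are in starred rows.
Together with the transposes we obtain $2\cdot69-14=124$ solutions.

\subsection{Arbitrary $n$}

Let $k\ge1$ and $n\ge\max(2k,3)$. Consider the solutions for which $V$ has a
composition factor of dimension $m=n-k$ as an $A$-module. There is also a
one-dimensional factor, so the factor of dimension $m$ is unique and has
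multiplicity one. Hence $B=B_m(Q,M,N)$ with $\dim W=k$, and the characters of
$B$ are those of $Q$.

By Lemma 1, these solutions are classified by the \emph{data}
\begin{equation}\label{data}
(Q,M,N,c,\chi),\qquad c\text{ non-degenerate on }B_m(Q,M,N),
\end{equation}
taken up to $GL(W)$ and scaling of $c$. Since $|\delta|\le k$, Lemma 5 shows
that this set depends only on $n$ modulo $\operatorname{lcm}(1,\dots,k)$. We
now list the data with $\delta>0$. Those with $\delta<0$ are their transposes.

\sbf{$k=1$.} The only datum is $Q=\C$, $M=W^*$, $N=0$.

\sbf{$k=2$.} Here $N=0$ and $H(Q)=0$. If $\dim M$ divides $m$, Lemma 4 gives
$Q=\C$, or $Q$ upper triangular with either of its two characters. So there are
three data for $\dim M=1$, and three for $\dim M=2$ when $m$ is even.

If $\dim M=2$ and $m$ is odd, then $Q_L$ has odd dimension and codimension one
in $Q$. As $Q$ has a character, $Q=D$ or $Q=\C\times\C$. Both satisfy Lemma 4,
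and each gives one datum.

\sbf{$k=3$.} The pair $(\dim M,\dim N)$ is $(1,0)$, $(2,1)$, $(2,0)$ or
$(3,0)$. For $m=1$, the data (\ref{data}) are the solutions on $gl(4)$ with a
marked one-dimensional factor, of multiplicity one and different from $\chi$.
If the factor has index $j$, then $\dim M$ and $\dim N$ are the dimensions of
the off-diagonal parts of the $j$-th row and column of $B$.

These data can be read from Table 1, allowing for transposes and for the
symmetries of Nos.~6, 8, 12 and 13. In the following list, $a^{(b)}$ means that
row No.~$a$ contributes $b$ data, and $a$ alone means one.
$$\begin{array}{c|l|c}
(\dim M,\dim N)&\text{contributions}&\text{total}\\\hline
(1,0)&4,\ 6^{(2)},\ 7^{(3)},\ 11^{(2)},\ 12^{(2)},\ 13^{(2)},\ 14^{(2)},\
15^{(2)},\ 16^{(2)},\ 23,\ 24,\ 25&21\\
(2,1)&5,\ 8^{(2)},\ 9^{(2)},\ 17^{(2)}&7\\
(2,0)&7^{(3)},\ 8^{(3)},\ 10^{(2)},\ 11^{(2)},\ 15^{(2)},\ 26&13\\
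(3,0)&4,\ 5,\ 6,\ 8^{(2)},\ 9^{(2)},\ 10^{(2)},\ 16^{(2)},\ 17^{(2)},\
27,\ 28,\ 29&16
\end{array}$$
By Lemma 5, the same data serve whenever $m\equiv1\pmod\delta$. Three
possibilities remain, and Lemma 4 settles them.
\begin{itemize}
\item Type $(2,0)$, $m$ even. The condition is that $c$ be non-degenerate on
$Q$, exactly as for type $(1,0)$. Transposing $Q$ and replacing $M$ by its
annihilator is a bijection between the two types. This gives $21$ data.
\item Type $(3,0)$, $m\equiv2\pmod3$. Transposing $Q$ and replacing $L$ by its
annihilator turns the criterion for $t=2$ into the criterion for $t=1$. This
gives $16$ data.
\item Type $(3,0)$, $3\mid m$. The data are the solutions on $gl(3)$, including
zero. By \cite[Theorem 1]{Sok} there are $17$.
\end{itemize}

\sbf{$k\ge4$.} Extend $r_\mu$ by zero to $W=\C^k$, and let $(Q,c,\chi)$ be its
triple. Take $N=0$ and any invariant line $M\subset W^*$. By Lemma 4 this is a
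datum for every $m$.

If $A_\mu$ is the algebra of $r_\mu$ and $W_0$ is its common kernel, then
$r_\mu\in\Lambda^2\Hom(W/W_0,A_\mu W)$, and both $W/W_0$ and $A_\mu W$ are
planes. So the ratio of discriminants is still an invariant, and there are
infinitely many inequivalent data.

\medskip
Finally, let $m_1,m_2,\dots$ be the dimensions of all composition factors of
$V$. The algebra $B$ is block triangular, so
$\dim B\le\frac12(n^2+\sum m_j^2)$. Suppose $n\ge6$ and all $m_j\le n-4$. One
of the $m_j$ equals $1$, so $\sum m_j^2\le(n-4)^2+3^2+1$. Therefore the rank,
which is $\dim B-1$, is at most $n^2-4n+12$.

\subsection{Final result}

We have proved the following two statements.

\sbf{Theorem 1.} {\it Every non-zero solution of (\ref{aybe}) on $gl(4)$ is
equivalent to one of the following:
\begin{itemize}
\item the $69$ solutions (\ref{rho}) given by Table 1;
\item the images under $T$ of the $55$ among them that come from unstarred
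rows;
\item the solutions $r_\mu=E_{13}\w E_{24}+\mu\,E_{14}\w E_{23}$, $\mu\in\C$.
\end{itemize}
The only equivalences in this list are $r_\mu\sim r_{1/\mu}$.} $\square$

\sbf{Theorem 2.} {\it Let $k\ge1$ and $n\ge\max(2k,3)$. The solutions of
(\ref{aybe}) on $gl(n)$ for which the $A$-module $\C^n$ has a composition
factor of dimension $n-k$ are classified by the data (\ref{data}). The set of
these data depends only on $n$ modulo $\operatorname{lcm}(1,\dots,k)$, and it
is finite if and only if $k\le3$. For $k\le3$ the data are those listed in
Section 3.2, and the numbers of equivalence classes are
$$\begin{array}{c|cccccc}
n\bmod6&0&1&2&3&4&5\\\hline
k=1&2&2&2&2&2&2\\
k=2&12&10&12&10&12&10\\
k=3&116&130&114&132&114&130
\end{array}$$
For $n\ge6$, every solution of rank greater than $n^2-4n+12$ belongs to one of
these classes.} $\square$

\medskip
The two solutions with $k=1$ are the known ones \cite{ORS1}. The solutions on
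$gl(3)$ appear in Table 1 as those for which $V$ has a direct summand killed by
$A$. They are the pairs (No., $i$)
$$(2,3),\ (11,1),\ (12,1),\ (20,3),\ (23,2),\ (26,2),\ (31,1),$$
their seven transposes, and $(18,1)$, $(18,3)$. This agrees with the number
sixteen in \cite{Sok} and identifies the anti-Frobenius algebras asked for
there.

We do not give a complete list for $n\ge5$. Already for $n=5$ such a list needs
at least three parameters. Indeed, all bivectors in the $15$-dimensional space
$\Lambda^2\Hom(\C^3,\C^2)$ are solutions, and on the generic ones equivalence
reduces to the action of a group of dimension $12$.

\end{document}
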